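\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bH}{\mathbf H}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{D_{\rm KL}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Proximal Langevin dynamics with an implicit metric:\\
log-concave sampling at the cost of convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
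We give a black-box reduction from sampling a smooth log-concave distribution on $\RR^p$ to convex minimization. For any fixed $\eps$, a sample with Kullback--Leibler error $\eps p$ is obtained by minimizing polylogarithmically many functions. Each is built from polylogarithmically many rescaled copies of the potential and has the same condition number $\kappa$ and the same structure. Optimization rates therefore become sampling rates. In particular, a sum of $n$ convex terms can be sampled with $\widetilde O(n+\sqrt{n\kappa})$ component gradients, with no warm start and only logarithmic dependence on the dimension. We also obtain gradient sliding for sampling and, through a quadratic penalty, analogous results without strong convexity. The main tool is a preconditioner that is never stored as a matrix and is learned in a doubly logarithmic number of minimizations.
\end{abstract}

\section{Introduction}

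Much of the theory of log-concave sampling is modelled on convex optimization. In one direction the link is simple: lowering the temperature turns a sampler into an optimizer. \citet{KD20} used this to pass from their penalized Langevin dynamics to a penalized gradient flow. The other direction has been pursued one algorithm at a time. Acceleration, variance reduction and splitting have each needed a new analysis, and the resulting bounds are usually worse than those for optimization. This paper gives a general transfer in that direction.

Our target is the density $\pi\propto e^{-f}$ on $\RR^p$. Following \citet{KD20}, we call a twice differentiable function $(m,M)$-SCGL if its Hessian lies between $mI$ and $MI$ everywhere. For $m>0$ we put $\kappa=M/m$. We look for a random vector whose law $\nu$ satisfies
\begin{equation}\label{eq:goal}
\KL(\nu\|\pi)\le \eps p .
\end{equation}
This requirement is affine invariant. By Talagrand's inequality it implies $W_2(\nu,\pi)\le\sqrt{2\eps p/m}$. Comparing $W_2$ with the natural scale $\sqrt{p/m}$ is the usual criterion for unadjusted Langevin algorithms \citep{ShenLee,DK26}.

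We show that, for fixed $\eps$, achieving \eqref{eq:goal} costs no more than minimizing functions of the same type as $f$, up to logarithmic factors. The sampler calls the optimization method as a black box. For the finite sums of Bayesian statistics this gives the rate $n+\sqrt{n\kappa}$ of accelerated variance reduction. To our knowledge, earlier variance-reduced samplers all have bounds at least linear in $\kappa$.

The obvious candidate for such a reduction is the proximal Langevin algorithm, which alternates a minimization with an injection of noise. Its difficulty is the step size. A long step misses the entropy of the directions in which $\pi$ is narrow, and a short step mixes slowly in those where $\pi$ is wide. A preconditioner would help, but a $p\times p$ matrix cannot be learned from few gradients. We construct one implicitly, as a small network of Hessians of $f$. It is allowed to be wrong in a small fraction of the directions.

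Section~\ref{sec:main} states the main theorem and describes the algorithm. Section~\ref{sec:cons} derives complexity bounds from it, and Section~\ref{sec:prior} discusses earlier work. The theorem is proved in Section~\ref{sec:proof}, with the lemmas and corollaries established in the appendix.

We use the following notation. The letter $C$ denotes universal constants, $|\cdot|$ is the Euclidean norm, and $Z$ is a standard Gaussian vector. For a positive definite matrix $H$, we put $\|v\|_H^2=v^\top Hv$ and write $W_H$ for the Wasserstein-2 distance in this norm. The differential entropy of $X$ is $\Ent(X)$. In distances and divergences, a random vector stands for its law. The parallel sum of two positive definite matrices is $A:B=(A^{-1}+B^{-1})^{-1}$. It is monotone in both arguments and satisfies
\begin{equation}\label{eq:parallel}
\|v\|_{A:B}^2=\min_u\big\{\|u\|_A^2+\|v-u\|_B^2\big\}.
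\end{equation}
All algorithms use exact real arithmetic.

\section{Sampling by convex minimization}\label{sec:main}

Let $f$ be $(m,M)$-SCGL with $m>0$. A \emph{lift of $f$ of size $k$} is a function of $u=(u_1,\dots,u_q)\in(\RR^p)^q$ of the form
\begin{equation}\label{eq:lift}
\Phi(u)=\sum_{j=1}^k a_j\,\varphi_j\Big(d_j+\sum_{l=1}^q c_{jl}u_l\Big)-\langle b,u\rangle,
\qquad \sum_{j=1}^k a_j\,c_jc_j^\top=I_q .
\end{equation}
Here each $\varphi_j$ is either $f$ or $\frac m2|\cdot|^2$, and $a_j>0$, $c_j\in\RR^q$, $d_j\in\RR^p$, $b\in(\RR^p)^q$. The normalization forces $q\le k$. Since $\nabla^2\Phi=\sum_ja_j(c_jc_j^\top)\otimes\nabla^2\varphi_j$, every lift is again $(m,M)$-SCGL. Its gradient costs at most $k$ gradients of $f$.

A \emph{$\gamma$-solve} receives a lift $\Phi$ and a point $u^0$, and returns any $\hat u$ such that
\[
\Phi(\hat u)-\min\Phi\le\gamma\,\big(\Phi(u^0)-\min\Phi\big).
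\]

\begin{theorem}\label{th:main}
Let $f$ be $(m,M)$-SCGL with $m>0$, and let $\nabla^2f$ be $M_3$-Lipschitz in operator norm. For $\eps\in(0,1)$, put
\[
\cL=\log\big(e+p+\kappa+\eps^{-1}+M_3m^{-3/2}+|\nabla f(0)|\,m^{-1/2}\big).
\]
There is a randomized algorithm, with inputs $m,M,M_3,\eps$, whose output has a law $\nu$ satisfying
\[
\KL(\nu\|\pi)\le\eps p,\qquad W_2(\nu,\pi)\le\sqrt{2\eps p/m}.
\]
It makes at most $C\eps^{-12}\cL^C$ $\gamma$-solves, with $\log(1/\gamma)\le C\cL^2$, on lifts of size at most $k=C\eps^{-1}\cL^C$. Its only other access to $f$ consists of $O(k)$ gradient evaluations per solve.
\end{theorem}

The condition number, the dimension and $M_3$ enter only through $\cL$. The algorithm evaluates no Hessian and forms no $p\times p$ matrix. The bound $M_3$ is needed only to tolerate inexact solves and to replace Hessians by finite differences. We have not optimized the powers of $\eps$ and $\cL$.

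Here is the algorithm in idealized form, for $m=1$. Its parameters are fixed in Section~\ref{sec:proof}. Let $x_*$ be the minimizer of $f$.

\paragraph{Phase I: the metric.} Start from $H_0=I$. For $j=0,\dots,J-1$, draw $\xi\sim\cN(0,H_j^{-1})$ and compute
\begin{gather}
(x,y)=\argmin_{x,y}\Big\{f(x)+f(y)+\tfrac12\|x-y-\xi\|_{H_j}^2\Big\},\label{eq:pair}\\
A=\nabla^2f(x):\nabla^2f(y),\qquad H_{j+1}=(A+H_j/t_j):(t_jH_j).\label{eq:update}
\end{gather}
Thus two points are pulled apart in a random direction, and the curvature they meet is clipped to lie roughly between $H_j/t_j$ and $t_jH_j$. We will see that each round replaces the distortion $\Gamma$ of the metric by about $\Gamma^{3/4}$. By \eqref{eq:parallel}, each round only doubles the number of Hessians needed to describe the metric. A doubly logarithmic number of rounds therefore gives a good metric with a polylogarithmic description.

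\paragraph{Phase II: the dynamics.} Put $H=H_J$. We run $N$ copies together. For $\mathbf v=(v_1,\dots,v_N)$ with average $\bar v$, define
\begin{equation}\label{eq:bigH}
\bff(\mathbf v)=\sum_{i=1}^Nf(v_i),\qquad
\|\mathbf v\|_\bH^2=\sum_{i=1}^N\|v_i-\bar v\|_H^2+N|\bar v|^2 .
\end{equation}
In this norm a common translation of the copies is cheap, which removes the need for a warm start. Let $X^0=\bx_*=(x_*,\dots,x_*)$. In stage $s=1,\dots,S$, set $Y_0=X^{s-1}$ and iterate, for $t=1,\dots,T$,
\begin{equation}\label{eq:PLA}
X_t=\argmin_{\bx}\Big\{\bff(\bx)+\sigma_s^{-2}\|\bx-Y_{t-1}\|_\bH^2\Big\},\qquad
Y_t=X_t+\sigma_s\xi_t,
\end{equation}
with fresh $\xi_t\sim\cN(0,\bH^{-1})$. Let $(X^s,Y^s)=(X_\tau,Y_\tau)$, where $\tau$ is independent and uniform on $\{1,\dots,T\}$. The scale $\sigma_s$ is halved from one stage to the next. The output is the first block of $Y^S$, plus a small isotropic Gaussian vector.

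\section{The counterparts of optimization rates}\label{sec:cons}

A decomposition of $f$ into a sum induces the same decomposition of every lift. Theorem~\ref{th:main} can therefore be combined with methods that exploit structure. Below, $\widetilde O$ hides a factor $C\cL^C$, and query counts are in expectation.

\begin{corollary}\label{cor:rates}
Let $f$ be $m$-strongly convex with an $M_3$-Lipschitz Hessian. Then \eqref{eq:goal} can be achieved at the following costs.
\begin{enumerate}
\item[(a)] If $f=\frac1n\sum_{i=1}^nf_i$ with every $f_i$ convex and $M$-gradient Lipschitz, then
\[
\widetilde O\big(\eps^{-13}(n+\sqrt{n\kappa}\,)\big)
\]
evaluations of component gradients $\nabla f_i$ suffice.
\item[(b)] If the $f_i$ in (a) are not necessarily convex, then $\widetilde O\big(\eps^{-13}(n+n^{3/4}\sqrt\kappa\,)\big)$ evaluations suffice.
\item[(c)] Let $f=f_1+f_2$, where $f_i$ is $M_i$-gradient Lipschitz, $f_1$ is convex, and $m\le M_2\le M_1$. Put $M=M_1+M_2$. Then $\widetilde O(\eps^{-13}\sqrt{M_1/m})$ evaluations of $\nabla f_1$ and only $\widetilde O(\eps^{-13}\sqrt{M_2/m})$ evaluations of $\nabla f_2$ suffice.
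\end{enumerate}
\end{corollary}

Part (c) applies to distributed sampling. Suppose a server holds a convex potential $f_1$, built from its own data, whose Hessian is within $\delta\ge m$ of that of the full potential. For fixed $\eps$, it then needs only $\widetilde O(\sqrt{\delta/m})$ rounds of communication, with one vector sent to and from each client per round.

Strong convexity can be removed by the quadratic penalty used by \citet{DKR19} and, in time-dependent form, by \citet{KD20}.

\begin{corollary}\label{cor:weak}
Let $f=\frac1n\sum_{i=1}^nf_i$, with every $f_i$ convex and $M$-gradient Lipschitz and with $\nabla^2f$ Lipschitz. Let $\mu_2\ge\EE_\pi|X|^2$ be known. Then \eqref{eq:goal} can be achieved with
\[
\widetilde O\Big(\eps^{-13}\Big(n+\sqrt{nM\mu_2/(\eps p)}\Big)\Big)
\]
component gradients, where $\cL$ is evaluated at $m=\eps p/\mu_2$.
\end{corollary}

No Poincar\'e constant appears here. The role of the condition number is played by $M\mu_2/p$, as in \citet{DKR19}.

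The low-temperature limit gives a converse. Apply to $f/\tau$ any sampler with the $W_2$ guarantee of Theorem~\ref{th:main}. The condition number and the structure are unchanged, and $\cL$ grows by $O(\log(1/\tau))$ for $\tau\le1$. The tempered target is within $W_2$-distance $\sqrt{p\tau/m}$ of $x_*$, so the output $X$ satisfies $\EE|X-x_*|^2\le9p\tau/m$. Hence a polynomial improvement in $n$, $\kappa$ or $M_i/m$ in Corollary~\ref{cor:rates} would give the same improvement for optimization. There, the rate in (a) is known to be optimal in high dimension; see \citet{WS16} and \citet{LanZhou} for the precise oracle models.

\section{Prior work and outlook}\label{sec:prior}

For the criterion $W_2\le\eps\sqrt{p/m}$, the randomized midpoint method of \citet{ShenLee} uses $\widetilde O(\kappa^{7/6}\eps^{-1/3}+\kappa\eps^{-2/3})$ full gradients. Variance-reduced samplers were analysed by \citet{Chatterji}, \citet{Zou} and \citet{DK26}, among others. \citet{LST21} obtained $\widetilde O(n+\kappa\max\{p,\sqrt{np}\})$ component queries in total variation. Their framework reduces sampling to better-conditioned sampling problems, whereas ours reduces it to minimization. These bounds have a much better dependence on the accuracy than ours, but none gives the rate $n+\sqrt{n\kappa}$.

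High-accuracy sampling with full gradients has advanced quickly. \citet{CCRZ} obtained the rate $\kappa^{2/3}p^{1/3}$. The overview in \citet{ZS26} records $\sqrt\kappa\,p^{1/4}$ from a warm start and $\sqrt\kappa\,p$ from a cold one. \citet{OAI} showed that $p^{o(1)}$ queries suffice in total variation when $\kappa=2$, and \citet{Guo} extended this with a nearly linear dependence on $\kappa$. On the other side, \citet{ZS26} proved that $\exp(\Omega(\log^{1/3}p))$ queries are necessary in total variation when $\kappa=2$. For the class they study, a reduction with polylogarithmic overhead thus requires a criterion weaker than total variation.

Our proof borrows several tools. The analysis of a single stage of \eqref{eq:PLA} follows the convex-analytic method of \citet{DMM}; see also \citet{Bernton} and \citet{Wibisono}. The existence of a good metric comes from the $MM^*$ estimate of \citet{BK} for non-symmetric convex bodies, which builds on the mean-width bound of \citet{Milman}. That estimate is used only in the analysis. Parallel sums go back to \citet{AD}. Computing inverse square roots by shifted linear solves is standard \citep{HHT}. The new ingredients are the iteration \eqref{eq:pair}--\eqref{eq:update} and the way in which a metric that is correct only in most directions is used in Phase II.

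Our results have clear limits. The error in \eqref{eq:goal} is per coordinate, so it does not control a prescribed one-dimensional marginal unless $\eps$ is of order $1/p$. For the same reason, Corollary~\ref{cor:weak} does not give $W_2\le\eps\sqrt{\mu_2}$. The power of $1/\eps$ is too large for practical use. We do not know whether Corollary~\ref{cor:rates} holds in total variation with an overhead $p^{o(1)}$.

\section{Conclusion}

At any fixed accuracy per coordinate, smooth log-concave sampling reduces to convex minimization with polylogarithmic overhead, and the reduction preserves the structure of the potential. Acceleration, variance reduction and gradient sliding therefore carry over to sampling without a separate analysis of each. The main remaining question is the best dependence on the accuracy.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

By rescaling the variable and adding a constant, we may assume $m=1$ and $\min f=0$. Put
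\[
f^*(\zeta)=\sup_x\{\langle\zeta,x-x_*\rangle-f(x)\}.
\]
Fix $\eta\in(0,1/2]$. From now on, $\cL$ is defined with $\eta$ in place of $\eps$. We prove that the error is at most $C\eta\cL^5p$ whenever $C\eta\cL^5\le1$. The theorem follows by taking $\eta$ equal to a small universal multiple of $\eps/\cL^5$, with the $\cL$ of its statement.

We first state the lemmas. The first provides a reference Gaussian, which the algorithm does not know.

\begin{lemma}\label{lem:ref}
Let $\ell=C\log^3(2p)\log(2\kappa)$ with $C$ large enough, and let $\Gamma_0=4p\kappa\ell^2$. There are a point $x_0$ with $f(x_0)\le p$ and a matrix $\Sigma$ with $\Gamma_0^{-1}I\preceq\Sigma\preceq\Gamma_0I$ such that
\[
\EE f(x_0+\Sigma^{1/2}Z)\le2p,\qquad \EE f^*(\Sigma^{-1/2}Z/\ell)\le2p .
\]
\end{lemma}

We call the eigenvalues of $\Sigma^{1/2}H\Sigma^{1/2}$ the \emph{relative eigenvalues} of $H$. Let $n(H,\Gamma)$ be the number of them outside $[1/\Gamma,\Gamma]$. The next lemma is the heart of the proof.

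\begin{lemma}\label{lem:round}
Let $H\succ0$, $\Gamma\ge1$, $\rho\ge1$ and $t=\Gamma^{1/4}$. Let $H'$ be obtained from $H$ by one round \eqref{eq:pair}--\eqref{eq:update}. Then
\[
\EE\,n(H',2\rho\Gamma^{3/4})\le n(H,\Gamma)+10\,\ell p/\rho .
\]
Moreover, $H/(2t)\preceq H'\preceq tH$, whichever matrix $A\succ0$ is used in \eqref{eq:update}.
\end{lemma}

\begin{lemma}\label{lem:cell}
Let $\Gamma,\Lambda\ge1$, and suppose that all relative eigenvalues of $H$ are at most $\Lambda$. There is a Borel set $E\subset\{f\le4p\log(1/\eta)\}$ such that
\[
-\log\pi(E)\le C\eta p+n(H,\Gamma)\log(3\Lambda),\qquad
\sup_{x,y\in E}\|x-y\|_H^2\le C\,\Gamma\ell^2p\,\frac{\log^2(1/\eta)}{\eta}.
\]
\end{lemma}

\begin{lemma}\label{lem:ent}
Let $X$ have a finite second moment. Let $G,G'$ be Gaussian vectors independent of $X$, with diagonal covariances $(v_i)$ and $(v_i')$, all positive. Then
\[
\Ent(X+G)\le\Ent(X+G')+\tfrac12\sum_i\log\max\{1,v_i/v_i'\}.
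\]
\end{lemma}

We also use the evolution variational inequality for the heat flow; see \citet[Chapter 11]{AGS} or \citet{DMM}. Let $X$ and $V$ have finite second moments, let $V$ have finite entropy, and let $\xi\sim\cN(0,H^{-1})$ be independent of $X$. Then
\begin{equation}\label{eq:EVI}
W_H^2(X+\sigma\xi,V)\le W_H^2(X,V)+\sigma^2\big(\Ent(X+\sigma\xi)-\Ent(V)\big).
\end{equation}
The general case follows from the case $H=I$ by a linear change of variables.

\paragraph{Parameters.} For Phase I, set
\[
\rho=\ell/\eta,\qquad \Gamma_{j+1}=4\rho\Gamma_j^{3/4},\qquad t_j=\Gamma_j^{1/4},\qquad
J=\lceil\log_{4/3}\log\Gamma_0\rceil,
\]
and put $\Gamma=\Gamma_J$ and $\Lambda=\Gamma_0\prod_{j<J}(2t_j)$. Since $\log\Gamma_j\le4\log(4\rho)+(3/4)^j\log\Gamma_0$, we have
\[
\Gamma\le e(4\rho)^4,\qquad 2^J\le C\cL^3,\qquad \kappa\le\Lambda\le e^{C\cL^2}.
\]
For Phase II, set
\[
N=\lceil1/\eta\rceil,\quad P=Np,\quad S=\lceil\log_2\Lambda\rceil,\quad
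\delta_s=2^{-s}\eta,\quad \sigma_s^2=\delta_s^2/\Gamma,
\]
\[
R=C\,\Gamma\ell^2\log^2(1/\eta)/\eta\ge1,\qquad T=\lceil\Gamma R/\eta^3\rceil\le C\eta^{-12}\cL^C .
\]
The output is the first block of $Y^S$ plus $\sqrt{\eta/\kappa}\,Z$.

The last lemma says that the algorithm can be run with $\gamma$-solves.

\begin{lemma}\label{lem:impl}
Both phases can be implemented within the budget of Theorem~\ref{th:main}, with $\eta$ in place of $\eps$, so that the following holds.
\begin{enumerate}
\item[(i)] Each round of Phase I applies \eqref{eq:update} with some $\hat A\succ0$ in place of $A$. Given the past, with probability at least $1-\eta$ we have $A/2\preceq\hat A\preceq2A$, where $A$ comes from an exact round started at the current metric.
\item[(ii)] Given the metric $H$ so obtained, Phase II can be coupled with its exact version so that the first blocks $\hat Y$ and $Y$ of the two outputs satisfy $\EE|\hat Y-Y|^2\le(\eta/\kappa)^2$.
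\end{enumerate}
\end{lemma}

\paragraph{Step 1: quality of the metric.} Lemma~\ref{lem:ref} gives $n(H_0,\Gamma_0)=0$. By the last claim of Lemma~\ref{lem:round}, all ordinary and all relative eigenvalues of every $H_j$ lie in $[1/\Lambda,\Lambda]$. On the event in Lemma~\ref{lem:impl}(i), the computed $H_{j+1}$ is within a factor $2$ of the exact update in the semidefinite order. Off this event we use $n(\cdot,\cdot)\le p$. Lemma~\ref{lem:round} then gives $\EE\,n(H_{j+1},\Gamma_{j+1})\le\EE\,n(H_j,\Gamma_j)+11\eta p$. Hence
\begin{equation}\label{eq:r}
\EE\,r\le11J\eta p,\qquad\text{where } r=n(H,\Gamma).
\end{equation}
In Steps 2 to 4 we condition on $H$ and study the exact Phase II.

\paragraph{Step 2: one stage.} For a random vector $V$ in $\RR^P$, let $\cF(V)=\EE\bff(V)-\Ent(V)$. Then $\KL(V\|\pi^{\otimes N})=\cF(V)-\cF(\pi^{\otimes N})$. The dynamics directly controls the relaxed quantity
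\[
\cR_s=\EE\bff(X^s)-\Ent(Y^s).
\]
Indeed, convexity of $\bff$ and optimality of $X_t$ in \eqref{eq:PLA} give, for every $\mathbf v$,
\[
\|X_t-\mathbf v\|_\bH^2\le\|Y_{t-1}-\mathbf v\|_\bH^2+\sigma_s^2\big(\bff(\mathbf v)-\bff(X_t)\big).
\]
Apply this to an optimal coupling of $Y_{t-1}$ and $V$, and then use \eqref{eq:EVI}. We get
\[
W_\bH^2(Y_t,V)\le W_\bH^2(Y_{t-1},V)-\sigma_s^2\big(\EE\bff(X_t)-\Ent(Y_t)-\cF(V)\big).
\]
Summing over $t$ and using the concavity of entropy under mixtures, we obtain
\begin{equation}\label{eq:stage}
\cR_s\le\cF(V)+\frac{W_\bH^2(X^{s-1},V)}{\sigma_s^2T}
\end{equation}
for every $V$ with finite second moment and finite entropy.

The proximal map in \eqref{eq:PLA} is nonexpansive for $\|\cdot\|_\bH$ and fixes $\bx_*$. Each injection of noise adds $\sigma_s^2P$ to the mean squared distance to $\bx_*$. So every iterate $U$ of every stage satisfies
\begin{equation}\label{eq:moment}
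\EE\|U-\bx_*\|_\bH^2\le PT\sum_s\sigma_s^2\le\eta^2PT/\Gamma .
\end{equation}

\paragraph{Step 3: the first stage.} Let $V^0$ have $N$ independent blocks with law $\pi(\cdot\mid E)$, where $E$ is given by Lemma~\ref{lem:cell}. The first term of \eqref{eq:bigH} involves only differences of blocks, so it is controlled by the diameter of $E$. The second term is controlled by $|x-x_*|^2\le2f(x)$. Therefore $\|V^0-\bx_*\|_\bH^2\le RP$, and \eqref{eq:stage} yields
\begin{equation}\label{eq:first}
\cR_1\le\cF(\pi^{\otimes N})+C\eta P+Nr\log(3\Lambda).
\end{equation}

\paragraph{Step 4: the later stages.} Choose a basis of $\RR^P$ in which the covariance $I_N\otimes\Sigma$ is the identity and the quadratic form $\bH$ is diagonal, with entries $\lambda_i$. By \eqref{eq:bigH}, the $\lambda_i$ are the relative eigenvalues of $H$, repeated $N-1$ times, together with those of $H_0=I$. All are at least $1/\Lambda$, and at most $Nr+p$ are below $1/\Gamma$.

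Let $G$ be an independent Gaussian vector with mean $(x_0,\dots,x_0)$ and, in this basis, diagonal covariance $\min\{1,1/\lambda_i\}$. Its covariance is at most $I_N\otimes\Sigma$ and at most $\bH^{-1}$. Lemma~\ref{lem:ref} and Jensen's inequality give
\[
\EE\bff(G)\le2P,\qquad \EE\|G-\bx_*\|_\bH^2\le P+N|x_0-x_*|^2\le3P .
\]
Define $V^s=(1-\delta_s)X^s+\delta_sG$. Since $\bff$ is convex and nonnegative,
\[
\EE\bff(V^s)\le\EE\bff(X^s)+2\delta_sP .
\]
Next we compare $Y^s=X^s+\sigma_s\xi$ with $X^s+\frac{\delta_s}{1-\delta_s}G$ by Lemma~\ref{lem:ent}. In direction $i$ the ratio of the variances is at most $\max\{1,1/\lambda_i\}/\Gamma$. This never exceeds $\Lambda$, and it exceeds $1$ only if $\lambda_i<1/\Gamma$. Hence
\[
\Ent(V^s)\ge P\log(1-\delta_s)+\Ent(Y^s)-\tfrac12(Nr+p)\log\Lambda .
\]
The last two displays give
\[
\cF(V^s)\le\cR_s+4\delta_sP+\tfrac12(Nr+p)\log\Lambda .
\]
We now use $V^s$ as the comparison vector for stage $s+1$. By \eqref{eq:moment},
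\[
\frac{W_\bH^2(X^s,V^s)}{\sigma_{s+1}^2T}\le\frac{4\Gamma}{T}\,\EE\|X^s-G\|_\bH^2\le8\eta^2P+\frac{24\Gamma P}{T}\le32\eta P .
\]
So \eqref{eq:stage} implies
\begin{equation}\label{eq:later}
\cR_{s+1}\le\cR_s+C\eta P+\tfrac12(Nr+p)\log\Lambda .
\end{equation}

In the last stage the noise is negligible. Since $\bH^{-1}\preceq\Lambda I$ and $\delta_S\le\eta/\Lambda$, smoothness of $\bff$ gives
\[
\cF(Y^S)\le\cR_S+\tfrac12\kappa\sigma_S^2\Lambda P\le\cR_S+\eta P .
\]
Combining this with \eqref{eq:first}, \eqref{eq:later} and $p\le\eta P$, we find
\[
\KL(Y^S\|\pi^{\otimes N})\le CN(\eta p+r)\log^2\Lambda .
\]

\paragraph{Step 5: conclusion.} The blocks of $Y^S$ are exchangeable, and relative entropy with respect to a product measure is superadditive. The first block $Y$ therefore has relative entropy at most $C(\eta p+r)\log^2\Lambda$, given $H$. Averaging over $H$ by convexity and using \eqref{eq:r}, we get
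\[
\KL(Y\|\pi)\le C\eta\cL^5p\le p .
\]

It remains to pass to the actual output $\hat Y+\sigma Z$, where $\sigma^2=\eta/\kappa$. By Lemma~\ref{lem:impl}(ii), $\EE|\hat Y-Y|^2\le\sigma^4$. Inequality \eqref{eq:EVI} with $H=I$ and $V=Y$ gives
\[
\Ent(\hat Y+\sigma Z)\ge\Ent(Y)-\sigma^2 .
\]
Talagrand's inequality and the bound $\EE_\pi|X-x_*|^2\le p$ give $(\EE|\nabla f(Y)|^2)^{1/2}\le3\kappa\sqrt p$. Thus
\[
\EE f(\hat Y+\sigma Z)\le\EE f(Y)+3\kappa\sqrt p\,\sigma^2+\tfrac12\kappa\sigma^4+\tfrac12\kappa\sigma^2p\le\EE f(Y)+4\eta p .
\]
The relative entropy therefore increases by at most $5\eta p$. The $W_2$ bound in the theorem follows from Talagrand's inequality. \qed

\appendix

\section{Proofs of the lemmas used in Theorem~\ref{th:main}}

Throughout this section, $m=1$ and $\min f=0$.

\subsection{Proof of Lemma~\ref{lem:ref}}

Write $\|\cdot\|_K$ for the gauge of a convex body $K$ and $h_K$ for its support function. \citet[Corollary 1.7]{BK} prove that, for $p\ge2$ and $K$ in isotropic position, the product of the spherical averages of $\|\cdot\|_K$ and $h_K$ is at most $C\log^3p$. No symmetry is assumed. Consequently, for every convex body $K\subset\RR^p$ there are an interior point $x_0$ and a matrix $\Sigma\succ0$ with
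\begin{equation}\label{eq:MM}
\EE\|\Sigma^{1/2}Z\|_{K-x_0}\cdot\EE\,h_K(\Sigma^{-1/2}Z)\le Cp\log^3(2p).
\end{equation}
The case $p=1$ is trivial. We apply this to $K=\{f\le p\}$, which lies between the balls centered at $x_*$ with radii $\sqrt{2p/\kappa}$ and $\sqrt{2p}$.

Let $g$ be a nonnegative, convex, positively homogeneous function with Lipschitz constant $\beta$. Then $g(z)\ge\max\{0,\langle v,z\rangle\}$ for some $v$ with $|v|=\beta$, so $\beta\le\sqrt{2\pi}\,\EE g(Z)$. Gaussian concentration gives $(\EE g(Z)^\theta)^{1/\theta}\le C_1\sqrt\theta\,\EE g(Z)$ for $\theta\ge1$. Take $\theta=2+\log(4\kappa)$ and $a=1/(eC_1\sqrt\theta)$. Then
\begin{equation}\label{eq:gauge}
\EE g(Z)\le a\quad\Longrightarrow\quad
\EE\big[g(Z)^2\mathbf 1_{g(Z)>1}\big]\le\EE g(Z)^\theta\le\frac1{4\kappa}.
\end{equation}
Rescale $\Sigma$ so that the first factor in \eqref{eq:MM} equals $a$. The choice of $\ell$ then ensures $\EE h_K(\Sigma^{-1/2}Z/\ell)\le ap$. This expectation does not change when $K$ is translated.

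Let $g=\|v\|_{K-x_0}$. If $g\le1$, then $f(x_0+v)\le p$. If $g>1$, write $v=g(y-x_0)$ with $y\in K$. Then $|x_0+v-x_*|\le2g\sqrt{2p}$, so $f(x_0+v)\le4\kappa pg^2$. By \eqref{eq:gauge}, $\EE f(x_0+\Sigma^{1/2}Z)\le2p$.

Now let $g=h_{K-x_*}(\zeta)/p$. Convexity gives $f(x_*+s(y-x_*))\ge sp$ for $y\in\partial K$ and $s\ge1$. Hence $f^*(\zeta)\le p$ when $g\le1$. In all cases $gp\ge|\zeta|\sqrt{2p/\kappa}$, so $f^*(\zeta)\le|\zeta|^2/2\le\kappa pg^2/4$. By \eqref{eq:gauge}, $\EE f^*(\Sigma^{-1/2}Z/\ell)\le2p$.

Finally, $f(x)\ge|x-x_*|^2/2$ and $f^*(\zeta)\ge|\zeta|^2/(2\kappa)$. The two bounds just proved therefore give $\tr\Sigma\le4p$ and $\tr\Sigma^{-1}\le4p\kappa\ell^2$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

A round commutes with linear changes of variables, so we may work in coordinates in which $\Sigma=I$. Write $\xi=H^{-1/2}Z$ and $w=x-y$. The optimality conditions for \eqref{eq:pair} are
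\[
g:=\nabla f(x)=-\nabla f(y)=H(\xi-w).
\]
By the implicit function theorem, $g$ and $w$ are continuously differentiable in $\xi$. Differentiating gives $dw=A^{-1}dg$ and $d\xi=dw+H^{-1}dg$. Thus
\[
\frac{\partial g}{\partial\xi}=B:=A:H,\qquad
\frac{\partial w}{\partial\xi}=DH,\qquad D:=(A+H)^{-1}.
\]
These derivatives are bounded, and Gaussian integration by parts yields
\begin{equation}\label{eq:stein}
\EE\langle g,Z\rangle=\EE\tr(H^{-1/2}B),\qquad
\EE\langle w,Z\rangle=\EE\tr(H^{1/2}D).
\end{equation}

We bound both left-hand sides by convexity. Adding the inequalities
\[
f(x_0+Z)\ge f(x)+\langle g,x_0+Z-x\rangle,\qquad f(x_0)\ge f(y)-\langle g,x_0-y\rangle,
\]
and using $f\ge0$, we get
\[
\langle g,Z\rangle\le f(x_0+Z)+f(x_0)+\langle g,w\rangle .
\]
Here $\langle g,w\rangle=\langle H(\xi-w),w\rangle\le\|\xi\|_H^2/4=|Z|^2/4$. For the second quantity, the definition of $f^*$ gives
\[
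\langle w,Z\rangle/\ell\le f(x)+f(y)+f^*(Z/\ell)+f^*(-Z/\ell).
\]
Comparing $(x,y)$ with $(x_*,x_*)$ in \eqref{eq:pair} shows that $f(x)+f(y)\le|Z|^2/2$. By Lemma~\ref{lem:ref} and \eqref{eq:stein},
\begin{equation}\label{eq:traces}
\EE\tr(H^{-1/2}B)\le5p,\qquad \EE\tr(H^{1/2}D)\le5\ell p .
\end{equation}

Next, $H^{-1/2}H'H^{-1/2}=\phi(H^{-1/2}AH^{-1/2})$, where $\phi(a)=\big((a+1/t)^{-1}+t^{-1}\big)^{-1}$. For $a\ge0$ and $t\ge1$,
\[
\frac1{2t}\le\phi(a)\le t,\qquad
\phi(a)\le\frac1t+\frac{ta}{1+a},\qquad
\frac1{\phi(a)}\le\frac1t+\frac t{1+a}.
\]
The first pair of inequalities is the last claim of the lemma. The other two give
\begin{equation}\label{eq:sandwich}
H'\preceq H/t+tB,\qquad (H')^{-1}\preceq H^{-1}/t+tD .
\end{equation}

Let $V_1$ be spanned by the eigenvectors of $H$ with eigenvalues at most $\Gamma$. The matrix $H^{-1/4}BH^{-1/4}$ has at most $\tr(H^{-1/2}B)/\rho$ eigenvalues above $\rho$. So there is a subspace $V_2$, of at most that codimension, on which $v^\top Bv\le\rho\,v^\top H^{1/2}v$. For $v\in V_1\cap V_2$, \eqref{eq:sandwich} gives
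\[
v^\top H'v\le\big(\Gamma/t+t\rho\Gamma^{1/2}\big)|v|^2\le2\rho\Gamma^{3/4}|v|^2 .
\]
By the min-max principle,
\[
\#\{i:\lambda_i(H')>2\rho\Gamma^{3/4}\}\le\#\{i:\lambda_i(H)>\Gamma\}+\tr(H^{-1/2}B)/\rho .
\]
The same argument, with $H^{-1}$, $(H')^{-1}$, $D$ in place of $H$, $H'$, $B$, counts the small eigenvalues. Adding the two counts and using \eqref{eq:traces} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:cell}}

Convexity gives $f(x_*+2v)\ge2f(x_*+v)$. A change of variables then yields $\EE_\pi e^{f/2}\le2^p$. Put $b=4p\log(1/\eta)$ and $K'=\{f\le b\}$. By Markov's inequality, $\pi(K')\ge1-(2\eta^2)^p\ge1-\eta$.

Work in coordinates in which $\Sigma=I$. For $x\in K'$ we have $\langle Z,x-x_*\rangle\le\ell\,(b+f^*(Z/\ell))$. Hence $\EE h_{K'}(Z)\le\omega:=\ell(b+2p)$. Sudakov's inequality states that such a set is covered by $\exp(C\omega^2/\varrho^2)$ Euclidean balls of radius $\varrho$. We take $\varrho=\omega/\sqrt{\eta p}$, which gives $e^{C\eta p}$ balls.

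Let $U$ be the span of the eigenvectors of $H$ with eigenvalues above $\Gamma$. Its dimension is at most $n(H,\Gamma)$. The projection of each ball on $U$ is covered by $(3\Lambda)^{\dim U}$ balls of radius $\varrho/\sqrt\Lambda$. Splitting each ball accordingly, we cover $K'$ by at most $e^{C\eta p}(3\Lambda)^{n(H,\Gamma)}$ sets. Each has squared $H$-diameter at most $4\varrho^2+4\Gamma\varrho^2$. Let $E$ be the intersection with $K'$ of one of these sets, chosen to have the largest $\pi$-measure. \qed

\subsection{Proof of Lemma~\ref{lem:ent}}

Let $G''$ be an independent Gaussian vector with variances $\max\{v_i-v_i',0\}$. The covariance of $G'+G''$ dominates that of $G$, so $\Ent(X+G)\le\Ent(X+G'+G'')$. In terms of mutual information, the data processing inequality gives
\[
\Ent(X+G'+G'')-\Ent(X+G')=I(G'';X+G'+G'')\le I(G'';G'+G'').
\]
The right-hand side equals $\frac12\sum_i\log\max\{1,v_i/v_i'\}$. \qed

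\subsection{Proof of Lemma~\ref{lem:impl}}

We take $\gamma=e^{-C_2\cL^2}$, where the universal constant $C_2$ is chosen last.

\paragraph{Removing Hessians.} Call $\Phi$ an \emph{extended lift} if it has the form \eqref{eq:lift} with two relaxations. The terms $\varphi_j(v)=\frac12v^\top\nabla^2f(z_j)v$ are also allowed, and the matrix $Q=\sum_ja_jc_jc_j^\top$ need only be positive definite. We claim that one $\gamma$-solve on a lift of the same size returns $\hat u$ with
\begin{equation}\label{eq:ext}
\Phi(\hat u)-\min\Phi\le\gamma\big(1+\Phi(u^0)-\min\Phi\big).
\end{equation}
The change of variables $u\mapsto(Q^{1/2}\otimes I)u$ makes $Q=I$. For a small $\theta>0$, replace each Hessian term by
\[
\varphi_j^\theta(v)=\theta^{-2}\big(f(z_j+\theta v)-f(z_j)-\theta\langle\nabla f(z_j),v\rangle\big).
\]
This divides $a_j$ by $\theta^2$ and multiplies $c_j$ by $\theta$. The resulting function $\Phi^\theta$ is therefore a lift, up to an additive constant.

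The gradients of $\varphi_j$ and $\varphi_j^\theta$ at $v$ both have norm at most $\kappa|v|$. So $|\nabla\Phi(u^0)|$ and $|\nabla\Phi^\theta(u^0)|$ are bounded by a computable number $\beta$ that does not depend on $\theta$. By strong convexity, both minimizers and $\hat u$ lie within distance $2\beta$ of $u^0$. Since $|\varphi_j^\theta(v)-\varphi_j(v)|\le\theta M_3|v|^3/6$, we can choose $\theta$ so that $|\Phi^\theta-\Phi|\le\gamma/4$ on that ball. This proves \eqref{eq:ext}.

\paragraph{Representing the metric.} Say that $H$ has size $k$ if $\frac12\|v\|_H^2=\min_u\Psi(v,u)$, where $\Psi$ is an extended lift of size $k$ having only quadratic terms, with $b=0$ and all $d_j=0$. For such a $\Psi$, the condition $Q\succ0$ just means that $\Psi$ is positive definite. The matrix $H_0$ has size $1$. By \eqref{eq:parallel},
\[
\|v\|_{H_{j+1}}^2=\min_{u,u'}\Big\{\|u'\|_{\nabla^2f(x)}^2+\|u-u'\|_{\nabla^2f(y)}^2+t_j^{-1}\|u\|_{H_j}^2+t_j\|v-u\|_{H_j}^2\Big\}.
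\]
So a round takes size $k$ to size $2k+2$. Hence $H$ has size at most $3\cdot2^J\le C\cL^3$, and $\bH$ has size at most $CN\cL^3$. After the auxiliary variables are included, the objectives in \eqref{eq:pair} and \eqref{eq:PLA} are extended lifts of size at most $CN\cL^3$.

\paragraph{Gaussian noise.} Let $H$, which may also be $\bH$, have size $k$. After normalization, $\Psi=\frac12w^\top\cA w$ with $I\preceq\cA\preceq\kappa I$, and $v=Fw$ for a known linear map $F$. Then $H^{-1}=F\cA^{-1}F^\top$ and $\|Fw\|_H\le\|w\|_\cA$. Thus $\xi=F\cA^{-1/2}Z$ has law $\cN(0,H^{-1})$.

We use the identity
\[
\lambda^{-1/2}=\frac2\pi\int_\RR\frac{e^y\,dy}{\lambda+e^{2y}}
=\frac{\lambda^{-1/2}}\pi\int_\RR\frac{dy}{\cosh(y-\frac12\log\lambda)} .
\]
Apply the trapezoidal rule with step $\Delta=1/(C\log(1/\gamma))$, truncated to $|y|\le C\log(\kappa/\gamma)$. By Poisson summation, its relative error is at most $\gamma$ for all $\lambda\in[1,\kappa]$. This gives an approximation $\sum_{i\le I}\omega_i/(\lambda+s_i)$ with $I\le C\log^2(\kappa/\gamma)$ terms and $\omega_i^2\le s_i$.

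The vector $w_i=\omega_i(\cA+s_iI)^{-1}Z$ minimizes $\frac12w^\top(\cA+s_iI)w-\omega_i\langle Z,w\rangle$. This is an extended lift of size at most $2k$, and its gap at $w=0$ is at most $|Z|^2/2$. By \eqref{eq:ext}, one solve gives $\hat w_i$ with $\|\hat w_i-w_i\|_\cA^2\le\gamma(2+|Z|^2)$. So $\hat\xi=F\sum_i\hat w_i$ satisfies
\begin{equation}\label{eq:noise}
\EE\|\hat\xi-\xi\|_H^2\le C\gamma I^2kp .
\end{equation}

\paragraph{Accuracy of Phase I.} One solve on $f$, started at $0$, gives $\hat x_*$ with $|\hat x_*-x_*|^2\le\gamma|\nabla f(0)|^2$. In each round we solve \eqref{eq:pair} with $\hat\xi$ in place of $\xi$. We start from $(\hat x_*+\hat\xi,\hat x_*)$, with all auxiliary variables equal to zero. Since $H_j\succeq I/\Lambda$, the expected initial gap is at most $e^{C\cL^2}$.

If $\xi$ changes by $\Delta\xi$, strong convexity and the optimality conditions show that the exact solution of \eqref{eq:pair} changes by
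\[
|\Delta x|^2+|\Delta y|^2\le\langle\Delta g,\Delta w\rangle\le\tfrac14\|\Delta\xi\|_{H_j}^2 .
\]
Together with \eqref{eq:ext} and \eqref{eq:noise}, this gives, conditionally on the past,
\[
\EE\big(|\hat x-x|^2+|\hat y-y|^2\big)\le\gamma I^2e^{C\cL^2}.
\]
For $C_2$ large, Markov's inequality shows that $M_3|\hat x-x|$ and $M_3|\hat y-y|$ are both at most $1/2$ with probability at least $1-\eta$. Since $\nabla^2f\succeq I$, the Hessians at the computed points are then within a factor $2$ of those at the exact points. The same holds for their parallel sums, which proves (i).

\paragraph{Accuracy of Phase II.} Run the computed chain from $(\hat x_*,\dots,\hat x_*)$, with the same Gaussian vectors and stopping indices as the exact chain. Each proximal problem is started at the current point $\hat Y_{t-1}$, with auxiliary variables zero. By \eqref{eq:ext}, the squared $\bH$-distance between the result and the exact proximal image of $\hat Y_{t-1}$ is at most $\gamma(1+\bff(\hat Y_{t-1}))$.

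Measure the difference between the two chains by its root mean square in the $\bH$-norm. As long as this difference is at most $1$, inequality \eqref{eq:moment} and $\bH\succeq I/\Lambda$ give $\EE\bff(\hat Y_{t-1})\le e^{C\cL^2}$. The exact proximal map is nonexpansive, so each step increases the difference by at most $\sqrt\gamma\,Ie^{C\cL^2}$. The initial difference obeys the same bound. There are at most $ST\le e^{C\cL}$ steps. For $C_2$ large, induction shows that the difference stays below $\eta/(\kappa\sqrt\Lambda)$, which proves (ii).

The total number of solves is at most $1+(J+ST)(I+1)\le C\eta^{-12}\cL^C$. Every lift has size at most $CN\cL^3\le C\eta^{-1}\cL^3$. \qed

\section{Proofs of the corollaries}

\subsection{Proof of Corollary~\ref{cor:rates}}

We use three published results. Each reduces the expected optimality gap of an $m$-strongly convex function by a factor $\gamma$, at a cost equal to $O(\log(\kappa/\gamma))$ times the following.
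\begin{itemize}
\item For an average of $n$ convex $M$-gradient Lipschitz functions: $n+\sqrt{n\kappa}$ component gradients \citep{Varag}.
\item For an average of $n$ possibly non-convex $M$-gradient Lipschitz functions: $n+n^{3/4}\sqrt\kappa$ component gradients \citep{AZ}.
\item For a sum of two functions as in (c): $\sqrt{M_1/m}$ gradients of the first and $\sqrt{M_2/m}$ gradients of the second \citep{Kovalev}.
\end{itemize}

A guarantee in expectation gives a $\gamma$-solve as follows. Run the method with target $\gamma/(2\kappa^2)$, and repeat until $|\nabla\Phi(\hat u)|^2\le(\gamma/\kappa)|\nabla\Phi(u^0)|^2$. This test implies the required reduction of the gap. By Markov's inequality, each run passes it with probability at least $1/2$.

It remains to check that lifts inherit the assumptions. In (a) and (b), let $\Phi_i$ be \eqref{eq:lift} with $f_i$ in place of $f$. Then $\Phi=\frac1n\sum_i\Phi_i$. The map $u\mapsto(\sqrt{a_j}\sum_lc_{jl}u_l)_{j\le k}$ is an isometry, so $\Phi_i$ is $M$-gradient Lipschitz. It is convex whenever $f_i$ is, and its gradient costs at most $k$ gradients of $f_i$. In (c), let $\Phi_2$ collect the copies of $f_2$ and put $\Phi_1=\Phi-\Phi_2$. For the same reason, $\Phi_i$ is $M_i$-gradient Lipschitz and $\Phi_1$ is convex. Multiplying the number of solves, the size of the lifts and the cost of a solve gives the stated bounds. \qed

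\subsection{Proof of Corollary~\ref{cor:weak}}

Let $\alpha=\eps p/\mu_2$ and $\pi_\alpha\propto\pi e^{-\alpha|\cdot|^2/2}$. By Jensen's inequality,
\[
\log\frac{\pi_\alpha(x)}{\pi(x)}\le-\log\EE_\pi e^{-\alpha|X|^2/2}\le\frac{\alpha\mu_2}2=\frac{\eps p}2 .
\]
Hence $\KL(\nu\|\pi)\le\KL(\nu\|\pi_\alpha)+\eps p/2$ for every $\nu$. Now apply Corollary~\ref{cor:rates}(a), with accuracy $\eps/2$, to the components $f_i+\frac\alpha2|\cdot|^2$. Their average has condition number at most $1+M\mu_2/(\eps p)$. \qed

\end{document}
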